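\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumption}{Assumption (P)}

\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bhm}{\hat{\boldsymbol{\mu}}}
\newcommand{\btm}{\tilde{\boldsymbol{\mu}}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\Pen}{\mathit{Pen}}

\begin{document}

\title{\Large\bf A short proof of adaptive minimaxity\\ of sparse group MAP estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the oracle inequality of Abramovich \& Grinshtein for the sparse group MAP estimator. A suitable linear combination of the loss and the selection criterion has an exponential moment that does not depend on the unknown mean. One application of Jensen's inequality then yields the result under the original assumption, with the explicit constant $2(1+\gamma)$ and no remainder term. Adaptive minimaxity follows by a single argument for all $l_0$, strong $l_p$ and weak $l_p$-balls, with constants free of $p$. The proofs are self-contained and use no concentration inequalities, packing bounds or previously known minimax rates.
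\end{abstract}

\section{Introduction}

Let the data consist of $m$ independent Gaussian vectors of length $n\ge2$,
\begin{equation}\label{eq:model}
\by_j=\bmu_j+\beps_j,\qquad \beps_j\sim{\cal N}_n(\bz,\sigma^2I_n),\qquad j=1,\dots,m,
\end{equation}
with a known noise level $\sigma=\sigma_n>0$. We wish to recover the means under quadratic loss when many of them vanish and the others have few large components.

For this problem Abramovich \& Grinshtein (2011), hereafter AG, introduced the {\em sparse group MAP} estimator. It penalizes both the number of retained vectors and the number of retained components in each. Their key result is an oracle inequality valid for all means (their Theorem 1). From it they derive risk bounds over sparsity classes (their Theorem 2), which they match by lower bounds (their Theorems 3 and 4).

AG obtain the oracle inequality by checking the hypotheses of the model selection theorem of Birg\'e \& Massart (2001), and the difficulty lies in that theorem. Its usual proof compares pairs of models, controls the noise on each pair by Gaussian concentration, takes a weighted union bound, absorbs the cross terms and integrates the tail. Massart \& Rivoirard (2025) give a streamlined account of this route for Rademacher errors. Related oracle inequalities have been proved by exponential moments, for aggregates by Dai {\em et al.} (2014) and for empirical Bayes selectors by Belitser \& Nurushev (2020). Those results require a large coefficient in front of the logarithmic complexity term: at least $20\sigma^2$ for projection estimators in the former, and more than $6\sigma^2$ in the latter. For the MAP estimator this coefficient is prescribed, and may be arbitrarily close to $2\sigma^2$.

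Our argument is closest to the minimum description length approach of Barron \& Cover (1991) and Barron {\em et al.} (2008). From it we take the scheme of bounding one exponential moment per candidate, summing by Kraft's inequality and applying Jensen's inequality. The candidates there are fixed parameter values. To treat $l_0$-penalties in regression, Chatterjee \& Barron (2014) therefore discretize every model and condition on a part of the sample. We apply the scheme directly to the least squares fits. What makes this possible is the identity (\ref{eq:identity}), which involves one model at a time and from which the unknown mean cancels exactly. Apart from Jensen's inequality, the only probabilistic input is two one-dimensional Gaussian integrals.

We also shorten the way from the oracle inequality to minimaxity. AG distinguish four cases according to the type and radius of the ball, and rely on calculations of Abramovich, Grinshtein \& Pensky (2007) and on the classical minimax rates (e.g., Donoho \& Johnstone, 1994). Their lower bounds need a packing lemma and a Fano-type lemma. We compare the oracle bound with the minimax risk itself, and one two-point argument supplies all the lower bounds.

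Section \ref{sec:bayes} recalls the estimator. The results are stated in Section \ref{sec:main} and discussed in Section \ref{sec:remarks}. The Appendix contains the proofs.

\section{The Bayesian sparse group MAP estimator}\label{sec:bayes}

Fix $\gamma>0$, the ratio of the prior variance of a nonzero component to $\sigma^2$. Let $\pi_0(k)>0$, $k=0,\dots,m$, be a prior on the number of nonzero vectors. Let $\pi_j(h)>0$, $h=1,\dots,n$, be a prior on the number of nonzero components of a nonzero $\bmu_j$. We require only that each prior have total mass at most one. Set $\Pen_j(0)=0$ for $j\ge1$ and
\begin{align*}
\Pen_j(h)&=2\sigma^2(1+1/\gamma)\ln\left(\pi_j^{-1}(h)\binom nh(1+\gamma)^{h/2}\right),\qquad h=1,\dots,n,\\
\Pen_0(k)&=2\sigma^2(1+1/\gamma)\ln\left(\pi_0^{-1}(k)\binom mk\right),\qquad k=0,\dots,m.
\end{align*}
The sparse group MAP estimator $(\bhm_1,\dots,\bhm_m)$ is the minimizer of
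\begin{equation}\label{eq:est}
\sum_{j=1}^m\left\{\|\by_j-\btm_j\|^2+\Pen_j(\|\btm_j\|_0)\right\}+\Pen_0\big(\#\{j:\btm_j\ne\bz\}\big),
\end{equation}
where $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_0$ counts nonzero components.

It is convenient to stack the vectors into $\by,\bmu,\beps,\bhm\in\mathbb R^{nm}$. Let $S$ be a set of coordinates with $h_j$ elements in the $j$-th vector, and let $k=\#\{j:h_j>0\}$. Its prior weight is
$$
P(S)=\pi_0(k)\binom mk^{-1}\prod_{j:\,h_j>0}\pi_j(h_j)\binom n{h_j}^{-1},
$$
and its total penalty is $\Pen(S)=\Pen_0(k)+\sum_{j=1}^m\Pen_j(h_j)$. Directly from the definitions,
\begin{equation}\label{eq:kraft}
\sum_SP(S)\le1,\qquad \Pen(S)\ge2\sigma^2(1+1/\gamma)\ln\frac1{P(S)}.
\end{equation}
Write $\by_S$ for the vector that equals $\by$ on $S$ and zero elsewhere. Almost surely $\by$ has no zero components, so that $\by_S$ is the best fit with support $S$. Hence $\bhm=\by_{\hat S}$, where $\hat S$ minimizes $\|\by-\by_S\|^2+\Pen(S)$.

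\section{Oracle inequality and adaptive minimaxity}\label{sec:main}

We keep the assumption of AG unchanged.

\begin{assumption}
With $c(\gamma)=8(\gamma+3/4)^2$, the priors satisfy $\pi_j(h)\le\binom nhe^{-c(\gamma)h}$ for all $1\le h\le n$ and $1\le j\le m$.
\end{assumption}

For $\bth\in\mathbb R^n$ with ordered components $|\theta_{(1)}|\ge\dots\ge|\theta_{(n)}|$, put
$$
B_j(\bth)=\min_{1\le h\le n}\Big\{\sum_{i>h}\theta_{(i)}^2+\Pen_j(h)\Big\}.
$$

\begin{theorem}[oracle inequality]\label{th:oracle}
If Assumption (P) holds, then for all $\bmu_1,\dots,\bmu_m\in\mathbb R^n$,
\begin{equation}\label{eq:oracle}
\sum_{j=1}^mE\|\bhm_j-\bmu_j\|^2\le2(1+\gamma)\min_{J\subseteq\{1,\dots,m\}}\Big\{\sum_{j\in J}B_j(\bmu_j)+\sum_{j\notin J}\|\bmu_j\|^2+\Pen_0(|J|)\Big\}.
\end{equation}
\end{theorem}

This is Theorem 1 of AG, with their leading constant $c_1(\gamma)$ equal to $2(1+\gamma)$ and without their additional term $c_2(\gamma)\sigma^2(1-\pi_0(0))$.

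We turn to the sparsity classes. By a {\em ball} of index $p$ and radius $\eta$ we mean the set $l_0[\eta]=\{\bth\in\mathbb R^n:\|\bth\|_0\le\eta n\}$ if $p=0$, and either of the sets
$$
l_p[\eta]=\Big\{\bth:\frac1n\sum_{i=1}^n|\theta_i|^p\le\sigma^p\eta^p\Big\}\ \subseteq\
m_p[\eta]=\Big\{\bth:|\theta_{(i)}|\le\sigma\eta(n/i)^{1/p}\text{ for all }i\Big\}
$$
if $p>0$. For $p=0$ we always take $\eta\ge1/n$, since otherwise the ball has no nonzero element. The minimax risk for a single vector in a ball $\Theta$ is $R(\Theta)=\inf_{\tilde\bth}\sup_{\bth\in\Theta}E\|\tilde\bth-\bth\|^2$.

\begin{theorem}[upper bound over balls]\label{th:upper}
Let Assumption (P) hold, and suppose that for some $c_0,c_1>0$ and $c_2>c(\gamma)$,
\begin{enumerate}
\item $\pi_0(k)\ge(k/m)^{c_0k}$ for $1\le k\le m/e$, and $\pi_0(m)\ge e^{-c_0m}$;
\item $\pi_j(h)\ge(h/n)^{c_1h}$ for $1\le h\le ne^{-c(\gamma)}$, and $\pi_j(n)\ge e^{-c_2n}$, for every $j=1,\dots,m$.
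\end{enumerate}
Let $J\subseteq\{1,\dots,m\}$ have $m_0\ge1$ elements. For $j\in J$ let $\Theta_j$ be a ball of index $p_j$ and radius $\eta_j$, with $\eta_j\ge n^{-1/\min(p_j,2)}\sqrt{\ln n}$ if $p_j>0$. Whenever $\bmu_j\in\Theta_j$ for $j\in J$ and $\bmu_j=\bz$ for $j\notin J$,
$$
\sum_{j=1}^mE\|\bhm_j-\bmu_j\|^2\le C_1\max\Big(\sum_{j\in J}R(\Theta_j),\ \sigma^2m_0\ln(m/m_0)\Big),
$$
where $C_1$ is determined by $\gamma$ and the fixed constants $c_0,c_1,c_2$.
\end{theorem}

This is Theorem 2 of AG. The next result combines their Theorems 3 and 4, and allows zero and positive indices to be mixed. As in their proof, a ball is attached to every $j$ and the supremum runs also over the unknown positions of the nonzero vectors.

\begin{theorem}[minimax lower bound]\label{th:lower}
Fix $1\le m_0\le m$. For $j=1,\dots,m$ let $\Theta_j$ be a ball of index $p_j$ and radius $\eta_j$, with $\eta_j^2\ge n^{-2/\min(p_j,2)}\max(\ln n,\ln(m/m_0))$ if $p_j>0$. Let ${\cal M}$ be the set of $\bmu\in\Theta_1\times\dots\times\Theta_m$ with exactly $m_0$ nonzero vectors. There is an absolute constant $C_2>0$ such that for every $J$ with $|J|=m_0$,
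$$
\inf_{\btm}\sup_{\bmu\in{\cal M}}\sum_{j=1}^mE\|\btm_j-\bmu_j\|^2\ge C_2\max\Big(\sum_{j\in J}R(\Theta_j),\ \sigma^2m_0\ln(m/m_0)\Big).
$$
\end{theorem}

Taking the maximum over $J$ in Theorems \ref{th:upper} and \ref{th:lower} shows that $\bhm$ attains the minimax rate over every such ${\cal M}$, although it uses neither $m_0$ nor the balls.

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem \ref{th:oracle} uses the priors only to verify that
$$
\sum_S\delta^{-|S|}e^{-(1-\delta)\Pen(S)/(2\sigma^2)}\le1
$$
for some $0<\delta<1$. Any penalty with this property satisfies the oracle inequality with constant $1/\delta$. The property forces $\Pen(S)\ge2\sigma^2|S|$, so the argument does not replace the theorem of Birg\'e \& Massart for penalties close to $\sigma^2|S|$. It does cover every $\gamma>0$ and every prior admitted by AG.

Similarly, the shape of the balls plays little role in Theorem \ref{th:upper}. The proof applies to any sets $\Theta_j$ that are closed under permuting the components, changing their signs and shrinking them towards zero, and that contain one of the vectors (\ref{eq:test}) with $a=\sigma\sqrt{\ln n}$.

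\section*{Appendix}

After dividing the data by $\sigma$ we may assume that $\sigma=1$.

\subsection*{Proof of Theorem \ref{th:oracle}}

For a set $S$ of coordinates, consider the loss of $\by_S$ and its shifted criterion:
\begin{align*}
L(S)&=\|\by_S-\bmu\|^2=\sum_{i\notin S}\mu_i^2+\sum_{i\in S}\epsilon_i^2,\\
Q(S)&=\|\by-\by_S\|^2-\|\beps\|^2+\Pen(S)=\sum_{i\notin S}(\mu_i^2+2\mu_i\epsilon_i)-\sum_{i\in S}\epsilon_i^2+\Pen(S).
\end{align*}
The shift $\|\beps\|^2$ does not depend on $S$, so $\hat S$ minimizes $Q$. Put $\delta=1/(2+2\gamma)$, $t=1-\delta$ and
$$
Z(S)=\frac t2\big(\delta L(S)-Q(S)\big)
=\sum_{i\notin S}\Big(-t\mu_i\epsilon_i-\frac{t^2\mu_i^2}2\Big)+\sum_{i\in S}\frac{1-\delta^2}2\,\epsilon_i^2-\frac t2\Pen(S).
$$
A standard normal $\epsilon$ satisfies $Ee^{a\epsilon-a^2/2}=1$ and $Ee^{(1-\delta^2)\epsilon^2/2}=1/\delta$. By independence,
\begin{equation}\label{eq:identity}
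Ee^{Z(S)}=\delta^{-|S|}e^{-t\Pen(S)/2}.
\end{equation}

Assumption (P) gives $P(S)\le e^{-c(\gamma)|S|}$, and $c(\gamma)/(2\gamma)>4\gamma+6>\ln(1/\delta)$. Hence $P(S)^{1/(2\gamma)}\le\delta^{|S|}$. Since $t(1+1/\gamma)=1+1/(2\gamma)$, we get from (\ref{eq:kraft}) and (\ref{eq:identity})
$$
Ee^{Z(S)}\le\delta^{-|S|}P(S)^{1+1/(2\gamma)}\le P(S).
$$
By Jensen's inequality, $e^{EZ(\hat S)}\le Ee^{Z(\hat S)}\le\sum_SEe^{Z(S)}\le1$. Thus $EZ(\hat S)\le0$, and for every fixed $S$,
$$
\delta\,E\|\bhm-\bmu\|^2=\delta\,EL(\hat S)\le EQ(\hat S)\le EQ(S)\le\sum_{i\notin S}\mu_i^2+\Pen(S).
$$
To obtain (\ref{eq:oracle}), let $S$ consist, for each $j\in J$, of the positions of the $h_j$ components of $\bmu_j$ largest in absolute value, where $h_j$ attains the minimum in $B_j(\bmu_j)$. \hfill$\Box$

\subsection*{Proof of Theorem \ref{th:upper}}

Here $C$ stands for constants that depend only on $\gamma,c_0,c_1,c_2$. Put
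$$
\lambda_i=\ln(en/i)\ge1,\qquad r(\bth)=\sum_{i=1}^n\min(\theta_{(i)}^2,\lambda_i).
$$
Truncated sums of this kind are a standard way to bound penalized approximation errors (see Johnstone, 2019, Chapter 11). We use $r$ to bound the risk of $\bhm$ from above and the minimax risk from below.

\medskip\noindent
I. {\em The risk of $\bhm$.}
Let $h$ be the largest index with $\theta_{(h)}^2\ge\lambda_h$. The first $h$ terms of $r(\bth)$ are at least $\lambda_h$ and the others equal $\theta_{(i)}^2$. If there is no such index, take $h=1$. In both cases
$$
\sum_{i>h}\theta_{(i)}^2+h\lambda_h\le r(\bth)+\ln(en).
$$
If $h\le ne^{-c(\gamma)}$, condition 2 and $\binom nh\le(en/h)^h$ give $\Pen_j(h)\le Ch\lambda_h$. Otherwise $B_j(\bth)\le\Pen_j(n)\le Cn\le Ce^{c(\gamma)}h\lambda_h$. Therefore $B_j(\bth)\le C(r(\bth)+\ln n)$ for all $\bth$, including $\bth=\bz$.

If $m_0\le m/e$, use the set $J$ in (\ref{eq:oracle}); condition 1 gives $\Pen_0(m_0)\le Cm_0\ln(m/m_0)$. If $m_0>m/e$, use the set $\{1,\dots,m\}$; then $\Pen_0(m)\le Cm_0$, and the zero vectors contribute at most $Cm_0\ln n$. In both cases, for any means that vanish outside $J$,
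\begin{equation}\label{eq:point}
E\|\bhm-\bmu\|^2\le C\Big\{\sum_{j\in J}\big(r(\bmu_j)+\ln n\big)+m_0\ln(m/m_0)\Big\}.
\end{equation}

\medskip\noindent
II. {\em The minimax risk.}
We use a variant of the independent blocks prior (see Johnstone, 2019, Chapter 8) in which the blocks have unequal sizes and may carry no signal. Le Cam's two-point argument is then enough.

\begin{lemma}\label{lem:blocks}
Let $\by\sim{\cal N}(\bmu,I)$. Let $U_1,\dots,U_k$ be disjoint subsets of an orthonormal system, of sizes $b_l\ge1$, and let $a_l^2\le4+2\ln b_l$. Every estimator has quadratic risk at least $(8e^2)^{-1}\sum_la_l^2$ at one of the points $\bmu=\sum_la_l\bu_l$, where $\bu_l\in U_l\cup\{\bz\}$.
\end{lemma}

\begin{proof}
Draw the $\bu_l$ independently, equal to $\bz$ with probability $1/2$ and uniform on $U_l$ otherwise. Fix $l$ and $\bu\in U_l$, and condition on all $\bu_{l'}$ with $l'\ne l$. Let $f_0$ and $f_1$ be the densities of $\by$ given $\bu_l=\bz$ and $\bu_l=\bu$. Under $f_1$ the variable $\ln(f_1/f_0)$ is normal with mean $a_l^2/2\le\ln(e^2b_l)$, so the set $A=\{f_1\le e^2b_lf_0\}$ satisfies $\int_Af_1\ge1/2$. For an estimator $\btm$ put $T=\langle\btm,\bu\rangle$. The conditional expectation of $\langle\btm-\bmu,\bu\rangle^2$ is at least
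$$
\frac12\int T^2f_0+\frac1{2b_l}\int(T-a_l)^2f_1\ \ge\ \frac1{2e^2b_l}\int_A\big(T^2+(T-a_l)^2\big)f_1\ \ge\ \frac{a_l^2}{8e^2b_l},
$$
because $T^2+(T-a_l)^2\ge a_l^2/2$. Remove the conditioning and sum over $\bu\in U_l$ and $l$. By Bessel's inequality the average risk is at least $(8e^2)^{-1}\sum_la_l^2$.
\end{proof}

Let $\bth$ belong to a ball $\Theta$. Put $k=\lceil n/2\rceil$ and
\begin{equation}\label{eq:blocks}
a_l^2=\min(\theta_{(l)}^2,\lambda_l),\qquad b_l=\big\lfloor\sqrt{k/l}\big\rfloor,\qquad l=1,\dots,k.
\end{equation}
Since $\sum_lb_l\le\sqrt k\,(2\sqrt k-1)\le n$, there are disjoint sets $U_l$ of coordinate vectors in $\mathbb R^n$ of sizes $b_l$. Since $n/l\le2k/l\le8b_l^2$, we have $a_l^2\le\lambda_l\le4+2\ln b_l$. The points in Lemma \ref{lem:blocks} arise from $\bth$ by permuting components, changing signs and shrinking, so they lie in $\Theta$. Finally, the terms of $r(\bth)$ are nonincreasing, so $\sum_la_l^2\ge r(\bth)/2$. Consequently
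\begin{equation}\label{eq:rR}
r(\bth)\le16e^2R(\Theta)\qquad\text{for all }\bth\in\Theta.
\end{equation}

It remains to absorb the term $\ln n$ in (\ref{eq:point}). As observed by AG, a ball of index $p$ and radius $\eta$ contains the vector
\begin{equation}\label{eq:test}
a\,(1,0,\dots,0)\quad\text{if }p<2,\qquad\quad a\,n^{-1/2}(1,\dots,1)\quad\text{if }p\ge2,
\end{equation}
for all $0\le a\le\eta n^{1/\min(p,2)}$, and for all $a\ge0$ if $p=0$. This is immediate from the definitions. For $\Theta_j$ the value $a=\sqrt{\ln n}$ is allowed, and either vector then has $r=\ln n$. Thus
\begin{equation}\label{eq:logn}
\ln n\le\sup_{\bth\in\Theta_j}r(\bth).
\end{equation}
By (\ref{eq:rR}) and (\ref{eq:logn}), $r(\bmu_j)+\ln n\le32e^2R(\Theta_j)$ for $j\in J$. Substituting this in (\ref{eq:point}) proves the theorem. \hfill$\Box$

\subsection*{Proof of Theorem \ref{th:lower}}

By Fatou's lemma the risk of any estimator is lower semicontinuous in $\bmu$, so its supremum is unchanged when ${\cal M}$ is replaced by its closure. Every $\Theta_j$ contains arbitrarily short nonzero vectors. We may therefore use all $\bmu\in\Theta_1\times\dots\times\Theta_m$ with {\em at most} $m_0$ nonzero vectors.

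For the second term of the maximum, let $a^2=\ln(m/m_0)$ and $b=\lfloor m/m_0\rfloor$, so that $a^2\le\ln(2b)\le4+2\ln b$. By (\ref{eq:test}), for each $j$ there is a unit vector $\mathbf w_j$ with $a\mathbf w_j\in\Theta_j$. Placing $\mathbf w_j$ in the $j$-th group of coordinates gives $m$ orthonormal vectors in $\mathbb R^{nm}$. Lemma \ref{lem:blocks}, applied to $m_0$ disjoint sets of $b$ of them, gives the lower bound $(8e^2)^{-1}m_0\ln(m/m_0)$.

For the first term, take any $\bth_j\in\Theta_j$, $j\in J$, and apply Lemma \ref{lem:blocks} to the blocks (\ref{eq:blocks}) of all these vectors together. This gives the lower bound $(16e^2)^{-1}\sum_{j\in J}\sup_{\Theta_j}r$. Now use (\ref{eq:point}) with $m=\gamma=1$, $\pi_0(0)=\pi_0(1)=1/2$ and $\pi_1(h)=e^{-c(1)h}$. These priors have mass at most one and satisfy Assumption (P), as well as conditions 1 and 2 with $c_0=c_1=1$ and $c_2=2c(1)$. In view of (\ref{eq:logn}), it follows that $R(\Theta_j)$ is at most an absolute constant times $\sup_{\Theta_j}r$, which finishes the proof. \hfill$\Box$

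\end{document}
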